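\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate,fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumptions}[thm]{Assumptions}
\newtheorem{rem}[thm]{Remark}

\newcommand{\op}{\mathrm{op}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\D}{\mathscr{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tB}{\widetilde{B}}

\begin{document}

\title{Free transport for graph algebras by rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the isomorphism theorem of Hartglass and Nelson: a small analytic perturbation of the Schwinger--Dyson equation of a weighted graph does not change the associated C*-algebra or von Neumann algebra. We rotate the unperturbed generators into the perturbed ones, write the velocity of the resulting path of laws as a geometric series, and solve an ordinary differential equation. For a graph with one vertex, this reproves the isomorphism theorem of Guionnet and Shlyakhtenko.
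\end{abstract}

\section*{Introduction}

The interpolated free group factors of Dykema \cite{Dyk} and R\u{a}dulescu \cite{Rad} can be modeled on graphs. A finite connected graph $\Gamma$ with vertex weights $\mu$ determines a C*-algebra $\cS(\Gamma,\mu)$, generated by a projection for each vertex and an operator $x_\e$ for each directed edge. When $\Gamma$ has at least two edges, the corresponding von Neumann algebra $\cM(\Gamma,\mu)$ is an interpolated free group factor, up to a finite-dimensional summand \cite{Har13}. The law of $x=(x_\e)$ solves the Schwinger--Dyson equation for a quadratic potential $V_\mu$. Hartglass and Nelson \cite[Theorem 4.2]{HN} proved that the solution for a nearby potential $V_\mu+W$ generates the same two algebras.

Such theorems are proved by \emph{free transport}, that is, by finding new generators of the unperturbed algebra which have the perturbed law. Guionnet and Shlyakhtenko \cite{GS} introduced free transport and obtained it from a free Monge--Amp\`ere equation. Their method, which \cite{HN} follows, requires a change of variables formula for conjugate variables, an identity for the cyclic gradient of traces of powers of a Jacobian, multilinear estimates for these traces, a nonlinear fixed point argument, and an inverse function theorem. A second method, due to Dabrowski, Guionnet and Shlyakhtenko \cite{DGS} and developed in \cite{JLS,JNP}, interpolates the potential and solves a Poisson equation, using a diffusion semigroup on spaces of smooth functions involving traces. A third, due to Jekel \cite{Jek}, follows the heat flow of random matrix models and passes to the large $N$ limit. These works obtain more than an isomorphism, such as monotone or triangular maps, or results for convex potentials.

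In this paper we show that the isomorphism theorem needs much less. Realize the unperturbed law on a tuple $z$ and the perturbed law on a second tuple $u$, and put
\[
z^\theta=z\cos\theta+u\sin\theta,\qquad u^\theta=\frac{d}{d\theta}z^\theta=-z\sin\theta+u\cos\theta .
\]
As $\theta$ runs from $0$ to $\pi/2$, the law of $z^\theta$ moves from one law to the other. Its velocity is the conditional expectation of $u^\theta$ given $z^\theta$. The main observation is that \emph{the Schwinger--Dyson equation is a rule for removing the first letter $u^\theta$ from a word, and this rule is a linear contraction on power series}. Iterating it expresses the velocity as a small power series $h^\theta(z^\theta)$, given explicitly in (\ref{eq:h}). The transport map is then the flow of $\dot y=h^\theta(y)$, and running the flow backwards shows that it produces generators.

The only nonlinear fixed point problem for laws is the moment recursion behind uniqueness for the Schwinger--Dyson equation, which the proof in \cite{HN} also needs. We use no change of variables formula, inverse function theorem, semigroup, or random matrices, and no result of \cite{GS} or \cite{HN}. The main result is Theorem \ref{thm:iso}. Its statement spells out some hypotheses which are tacit in \cite{HN}; see Remark \ref{rem:hyp}.

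The closest earlier work is \cite{Jek}, which uses the same path of laws up to a change of time. Transport along this path goes back to Otto and Villani \cite{OV} (see also \cite{KM}), and the description of its velocity by a conditional expectation is, in free probability, due to Voiculescu \cite{Voi} (see also \cite{BV}). A conditional Schwinger--Dyson equation appears in \cite[\S 8]{JLS}. Proposition \ref{prop:unique} adapts the moment estimates of Guionnet and Maurel-Segala \cite{GMS} (see \cite{GJSZ} for graphs), and related operators are inverted perturbatively on power series in \cite{GMS2,FG}. The last step of Theorem \ref{thm:transport} is Ovsyannikov's argument \cite{Ovs}. What we believe to be new is the computation of the velocity by a geometric series, and the resulting proof.

\section{The graph algebra}

Let $\Gamma$ be a finite connected graph with at least one edge, with vertex set $V$ and weights $\mu(v)>0$ of sum $1$. Let $\vec E$ be its set of directed edges, with source and target maps $s,t$ and reversal $\e\mapsto\e^{\op}$. An edge joining a vertex to itself gives a single element $\e=\e^{\op}$ of $\vec E$. Put
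\[
\mu(\e)=\sqrt{\mu(s(\e))\mu(t(\e))},\qquad m=\min_{\e\in\vec E}\mu(\e)\le 1,\qquad a_\e=\left(\frac{\mu(s(\e))}{\mu(t(\e))}\right)^{1/4}.
\]

Let $\Pi$ be the set of paths, where vertices count as paths of length $0$. A \emph{loop} is a path whose source and target agree. On $\ell^2(\Pi)$, let $p_v$ project onto the paths starting at $v$, and let $\ell(\e)$ send $\gamma$ to $\e\gamma$ if this is a path and to $0$ otherwise. Then $\cS(\Gamma,\mu)$ is the C*-algebra generated by the $p_v$ and the operators
\[
x_\e=a_\e\,\ell(\e)+a_\e^{-1}\ell(\e^{\op})^*,\qquad \|x_\e\|\le a_\e+a_\e^{-1}\le \frac{2}{\sqrt m}.
\]
(The space $\ell^2(\Pi)$ is the Fock module of \cite{HN} with its inner product summed over $V$.) We quote one fact about this algebra.

\begin{thm*}[\cite{Shl,HP}]
The formula $\tau(T)=\sum_{v\in V}\mu(v)\langle v,Tv\rangle$ defines a faithful tracial state on $\cS(\Gamma,\mu)$.
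\end{thm*}

The weak closure of $\cS(\Gamma,\mu)$ in the GNS representation of $\tau$ is $\cM(\Gamma,\mu)$.

\section{Differential calculus on paths}

\subsection{Power series, derivatives, and notation}

Let $B$ be the path algebra of $\Gamma$. It has a basis of \emph{monomials} $z_\gamma=z_{\e_1}\cdots z_{\e_n}$ indexed by the paths $\gamma=\e_1\cdots\e_n$, with $z_v=p_v$. The product is concatenation (zero when the endpoints do not match), and $z_\e^*=z_{\e^{\op}}$. Let $B_r$ be the completion of $B$ in the submultiplicative norm
\[
\Big\|\sum_\gamma c_\gamma z_\gamma\Big\|_r=\sum_\gamma|c_\gamma|\,r^{|\gamma|}.
\]
This differs from the norm in \cite{HN} only on terms of degree zero, which play no role in a potential.

A \emph{tuple} in a Banach $*$-algebra containing the $p_v$ is a family $h=(h_\e)_{\e\in\vec E}$ with $h_\e=p_{s(\e)}h_\e p_{t(\e)}$. Its norm is $\max_\e\|h_\e\|$, and it is \emph{self-adjoint} if $h_\e^*=h_{\e^{\op}}$. For a monomial $g$, and then by linearity, define
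\[
\p_\e g=\sum_{g=g_1z_\e g_2}g_1\otimes g_2,\qquad
\D_\e g=\sum_{g=g_1z_{\e^{\op}}g_2}g_2g_1,\qquad
\p g\# h=\sum_{\e}\sum_{g=g_1z_\e g_2}g_1h_\e g_2 .
\]
We estimate derivatives by means of the inequality
\begin{equation}\label{eq:cauchy}
nr^{n-1}\le \frac{(r')^n}{r'-r}\qquad(0<r<r').
\end{equation}

For a linear functional $\varphi$ on $B$, put
\[
M_n(\varphi)=\max_{|\gamma|=n}|\varphi(z_\gamma)|,\qquad |\varphi|_r=\sum_{n\ge0}M_n(\varphi)\,r^{-n},
\]
and define two operators on $B$ by
\[
\lambda_\e=(\varphi\otimes 1)\circ\p_{\e^{\op}},\qquad \rho_\e=(1\otimes\varphi)\circ\p_{\e^{\op}}.
\]
If $|\varphi|_r<\infty$, then testing on monomials shows that $\varphi$, $\lambda_\e$ and $\rho_\e$ extend to $B_r$, with
\begin{equation}\label{eq:lambda}
\|\varphi\|\le|\varphi|_r,\qquad \|\lambda_\e\|,\ \|\rho_\e\|\le |\varphi|_r/r .
\end{equation}

\begin{assumptions}\label{ass}
We fix $S>R>4/\sqrt m$. This includes the range $R>4/m$, $S>R+1/R$ of \cite[Assumptions 3.13]{HN}. Put
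\[
R'=\frac{R+S}{2},\qquad q=\frac{4}{mR^2}<\frac14,
\]
and note that $\|x\|<R/2$. For $W\in B_S$ we write
\[
w_\e=\D_\e W,\qquad \omega=\sum_{\e\in\vec E}\|w_\e\|_{R'}\le\frac{\|W\|_S}{S-R'},
\]
the inequality coming from (\ref{eq:cauchy}). Throughout, ``$\omega$ is small'' means that $\omega$ is below a positive threshold depending only on $m$, $R$ and $S$. The constants in $O(\omega)$ have the same dependence.
\end{assumptions}

\subsection{The Schwinger--Dyson equation}

Let $V_\mu=\frac12\sum_\e\mu(\e)z_\e^*z_\e$, and put $\xi_\e=\D_\e(V_\mu+W)=\mu(\e)z_\e+w_\e$.

\begin{defn}\label{defn:SD}
A linear functional $\varphi$ on $B$ is a \textbf{solution for $W$} if
\begin{equation}\label{eq:normal}
\varphi(p_v)=\mu(v)\quad(v\in V),\qquad |\varphi(z_\gamma)|\le R^{|\gamma|}\quad(\gamma\in\Pi),
\end{equation}
and its continuous extension to $B_R$ satisfies the Schwinger--Dyson equation
\begin{equation}\label{eq:SD}
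\varphi(\xi_\e g)=(\varphi\otimes\varphi)(\p_{\e^{\op}}g)\qquad(\e\in\vec E,\ g\in B).
\end{equation}
\end{defn}

Since $(\D_\e W)^*=\D_{\e^{\op}}(W^*)$, equation (\ref{eq:SD}) is that of \cite[Definition 2.4]{HN} for the potential $V_\mu+W^*$. The two conventions agree when $W=W^*$.

We also write $\tau$ for the functional $g\mapsto\tau(g(x))$ on $B$. The following computation is standard (\textit{cf.} \cite[\S 2.1]{Har15}).

\begin{lem}\label{lem:tau}
The functional $\tau$ is a solution for $W=0$.
\end{lem}

\begin{proof}
Condition (\ref{eq:normal}) is clear. Let $g$ be a monomial. Both sides of (\ref{eq:SD}) vanish unless $z_\e g$ is a loop. If it is, expand $\tau(x_\e g(x))$ into creation and annihilation operators. In a nonzero term, the leftmost factor annihilates an edge $\e^{\op}$, and the letter which created that edge determines a factorization $g=g_1z_{\e^{\op}}g_2$. These two letters contribute $a_\e^{-2}$. The factors in $g_2$ return the vacuum to itself, and contribute $\tau(g_2)$ in total. Those in $g_1$ act to the left of the created edge as they would on the vertex $t(\e)$, and contribute $\tau(g_1)/\mu(t(\e))$. Finally, $a_\e^{-2}/\mu(t(\e))=1/\mu(\e)$.
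\end{proof}

\begin{prop}\label{prop:unique}
If $\omega$ is small, there is exactly one solution $\varphi_W$ for $W$. It vanishes on monomials which are not loops, and $|\varphi_W|_{R/2}\le2$.
\end{prop}

\begin{proof}
Let $r\in[R/2,R']$. For $|\varphi|_r<\infty$, define a functional $T\varphi$ on monomials by
\[
T\varphi(p_v)=\mu(v),\qquad T\varphi(z_\e g)=\frac{1}{\mu(\e)}\big[(\varphi\otimes\varphi)(\p_{\e^{\op}}g)-\varphi(w_\e g)\big].
\]
Let $c_k$ be the sum of the moduli of the coefficients of degree $k$ in all the $w_\e$, so that $\sum_kc_kr^k\le\omega$. For $n\geq 1$,
\[
m\,M_n(T\varphi)\le\sum_{j+k=n-2}M_j(\varphi)M_k(\varphi)+\sum_{k\geq 0}c_kM_{n-1+k}(\varphi).
\]
Multiply by $r^{-n}$ and sum, using $1/(mr^2)\le q$. Treating differences in the same way, we get
\begin{align*}
|T\varphi|_r&\le 1+q|\varphi|_r^2+O(\omega)|\varphi|_r,\\
|T\varphi-T\varphi'|_r&\le\big(q|\varphi|_r+q|\varphi'|_r+O(\omega)\big)\,|\varphi-\varphi'|_r .
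\end{align*}
As $4q<1$, for small $\omega$ the map $T$ is a strict contraction of the ball $\{|\varphi|_r\le2\}$ into itself.

Let $\varphi_W$ be the fixed point for $r=R/2$. It satisfies (\ref{eq:normal}), and it vanishes off the loops because $T$ preserves this property. It satisfies (\ref{eq:SD}) for monomials $g$ starting at $t(\e)$ by construction. For other monomials both sides are zero, since no first tensor factor of $\p_{\e^{\op}}g$ is a loop.

Any solution $\varphi$ is fixed by $T$, so uniqueness follows if $|\varphi|_{R'}\le2$. We have $M_0(\varphi-\tau)=0$, and subtracting the equations for $\varphi$ and $\tau$ gives
\[
m\,M_n(\varphi-\tau)\le2\sum_{j+k=n-2}R^jM_k(\varphi-\tau)+\omega R^{n-1}.
\]
By induction, $M_n(\varphi-\tau)=O(\omega)$ for each fixed $n$. For any $n_0$,
\[
|\varphi|_{R'}\le\sum_{n\geq 0}\Big(\frac{R}{2R'}\Big)^n+\sum_{n\le n_0}\frac{M_n(\varphi-\tau)}{(R')^n}+\sum_{n>n_0}\Big(\frac R{R'}\Big)^n .
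\]
The first sum is less than $2$. So $|\varphi|_{R'}\le 2$ if we take $n_0$ large and then $\omega$ small.
\end{proof}

\subsection{Removing a letter}

The next lemma is used twice: to prove that $\varphi_W$ is a trace, and to compute the velocity.

\begin{lem}\label{lem:Q}
Let $F\subset\vec E$, $r\geq R/2$ and $|\varphi|_r\le2$. For $\e\in F$, let $k_\e\in p_{s(\e)}B_rp_{t(\e)}$ satisfy $\|k_\e\|_r\le\omega$. Put $Qg=0$ if the monomial $g$ has no letter from $F$. Otherwise write $g=g_1z_\e g_2$, where $z_\e$ is the first such letter, and put
\[
Qg=\frac1{\mu(\e)}\,g_1\big(\lambda_\e(g_2)-k_\e g_2\big).
\]
If $\omega$ is small, then $Q$ extends to an operator of norm at most $\frac12$ on $B_r$ which preserves each corner $p_vB_rp_{v'}$. For $g=g_1z_\e g_2$ as above,
\begin{equation}\label{eq:1-Q}
(1-Q)g=\frac1{\mu(\e)}\,g_1\big((\mu(\e)z_\e+k_\e)g_2-\lambda_\e(g_2)\big).
\end{equation}
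\end{lem}

\begin{proof}
By (\ref{eq:lambda}), $\|Qg\|_r\le\frac1{mr}\big(\frac2r+\omega\big)\|g\|_r\le(2q+O(\omega))\|g\|_r$ for each monomial $g$, and $2q<\frac12$. The other claims follow from the definition.
\end{proof}

\begin{prop}\label{prop:trace}
If $\omega$ is small, then $\varphi_W$ is a trace, and $\overline{\varphi_W(g^*)}=\varphi_{W^*}(g)$ for $g\in B$.
\end{prop}

\begin{proof}
Write $\varphi=\varphi_W$. For $f\in B_R$, let $\delta_f$ be the bounded functional $g\mapsto\varphi(gf-fg)$ on $B_R$, and put $\kappa=\max_\e\|\delta_{z_\e}\|$. As $\varphi$ vanishes off the loops, $\delta_{p_v}=0$ and $\delta_f(p_v)=0$. The identity $\delta_{f_1f_2}(g)=\delta_{f_2}(gf_1)+\delta_{f_1}(f_2g)$ gives $\|\delta_{z_\gamma}\|\le\kappa|\gamma|R^{|\gamma|-1}$. Hence, by (\ref{eq:cauchy}),
\begin{equation}\label{eq:delta}
\|\delta_f\|\le\frac{\kappa\,\|f\|_{R'}}{R'-R}.
\end{equation}
So it suffices to show that $\kappa=0$.

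By (\ref{eq:SD}), the Leibniz rule and continuity,
\[
\varphi(\xi_\e fg)=\varphi(\lambda_\e(f)g)+\varphi(f\rho_\e(g))\qquad(f,g\in B_R).
\]
Let $\e,\eta\in\vec E$ and $g\in B$, and put $G=\xi_\eta g-\lambda_\eta g$. Then
\begin{align*}
\varphi(G\xi_\e)&=\varphi(g\,\rho_\eta(\xi_\e)),\\
\varphi(\xi_\e G)&=\varphi(\lambda_\e(\xi_\eta)g)+\varphi(\xi_\eta\,\rho_\e g)-\varphi(\xi_\e\,\lambda_\eta g)=\varphi(\lambda_\e(\xi_\eta)g).
\end{align*}
The two terms cancel because, by (\ref{eq:SD}), for a monomial $g$ each is the sum of $\varphi(g_1)\varphi(g_2)\varphi(g_3)$ over the factorizations $g=g_1z_{\eta^{\op}}g_2z_{\e^{\op}}g_3$.

Next, $\rho_\eta\D_\e=\lambda_\e\D_\eta$. Indeed, both sides send a loop to the sum of $\varphi(f_2)f_1$ over the ways of reading it cyclically as $z_{\e^{\op}}f_1z_{\eta^{\op}}f_2$, and both kill the other monomials. Thus $\rho_\eta(\xi_\e)=\lambda_\e(\xi_\eta)$. Since $\rho_\eta(z_\e)$ has degree zero, we obtain
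\[
\delta_{\xi_\e}(\xi_\eta g-\lambda_\eta g)=\delta_{\rho_\eta(w_\e)}(g).
\]

Apply Lemma \ref{lem:Q} with $F=\vec E$, $r=R$ and $k=w$. By (\ref{eq:1-Q}), (\ref{eq:delta}) and (\ref{eq:lambda}), the last identity gives $\|\delta_{\xi_\e}\circ(1-Q)\|\le O(\omega)\kappa$. As $\|(1-Q)^{-1}\|\le2$, also $\|\delta_{\xi_\e}\|\le O(\omega)\kappa$. But $\mu(\e)\delta_{z_\e}=\delta_{\xi_\e}-\delta_{w_\e}$, so (\ref{eq:delta}) yields $\kappa\le O(\omega)\kappa$. Hence $\kappa=0$ for small $\omega$.

Finally, traciality gives $\varphi(g^*\xi_{\e^{\op}})=(\varphi\otimes\varphi)(\p_\e (g^*))$. The complex conjugate of this equation says that $g\mapsto\overline{\varphi(g^*)}$ is a solution for $W^*$, so this functional is $\varphi_{W^*}$.
\end{proof}

\section{Free transport}

In this section $W=W^*$ and $\omega$ is small. We use the radii
\[
r_0=R/\sqrt2,\qquad r_1=R'/\sqrt2,\qquad\text{so that}\quad R/2<r_0<r_1.
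\]

\subsection{Rotating the Schwinger--Dyson equation}

Double every edge of $\Gamma$. Let $\tB\supset B$ be the path algebra of the new graph, with letters $z_\e,u_\e$ and derivations $\p^z_\e,\p^u_\e$. Apply Propositions \ref{prop:unique} and \ref{prop:trace} to this graph and the perturbation $W(u)$; the numbers $m$ and $\omega$ are unchanged. We obtain a Hermitian trace $\psi$ on $\tB$ with $|\psi|_{R/2}\le2$ and
\begin{equation}\label{eq:double}
\begin{aligned}
\psi\big(\mu(\e)z_\e\, g\big)&=(\psi\otimes\psi)(\p^z_{\e^{\op}}g),\\
\psi\big((\mu(\e)u_\e+w_\e(u))g\big)&=(\psi\otimes\psi)(\p^u_{\e^{\op}}g).
\end{aligned}
\end{equation}
By uniqueness and Lemma \ref{lem:tau}, $\psi(g(z))=\tau(g)$ and $\psi(g(u))=\varphi_W(g)$ for $g\in B$. We will not need to know that $\psi$ is positive.

Let $\alpha_\theta$ be the $*$-automorphism of $\tB$ which fixes the $p_v$ and satisfies
\[
\alpha_\theta(z_\e)=z_\e\cos\theta+u_\e\sin\theta,\qquad \alpha_\theta(u_\e)=-z_\e\sin\theta+u_\e\cos\theta .
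\]
Put $\psi_\theta=\psi\circ\alpha_\theta$, and let $\tau_\theta$ be its restriction to $B$. Then
\[
\tau_0=\tau,\qquad \tau_{\pi/2}=\varphi_W .
\]
Also put
\[
w^\theta_\e=\cos\theta\cdot w_\e(z\sin\theta+u\cos\theta)=\cos\theta\cdot\alpha_\theta^{-1}(w_\e(u)).
\]
Since $|\cos\theta|+|\sin\theta|\le\sqrt2$, we have
\[
|\psi_\theta|_{r_0}\le|\psi|_{R/2}\le2,\qquad \|w_\e^\theta\|_{r_1}\le\|w_\e\|_{R'}\le\omega .
\]
The second bound holds degree by degree, so $\theta\mapsto w^\theta_\e\in\tB_{r_1}$ is continuous by dominated convergence.

Checking on generators shows that $(\cos\theta\,\p^u_\e-\sin\theta\,\p^z_\e)\circ\alpha_\theta=(\alpha_\theta\otimes\alpha_\theta)\circ\p^u_\e$. Apply the equations (\ref{eq:double}) to $\alpha_\theta(g)$, and add them with coefficients $-\sin\theta$ and $\cos\theta$. The result is
\begin{equation}\label{eq:rotated}
\psi_\theta\big((\mu(\e)u_\e+w^\theta_\e)g\big)=(\psi_\theta\otimes\psi_\theta)(\p^u_{\e^{\op}}g)\qquad(g\in\tB).
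\end{equation}

\subsection{The velocity}

\begin{prop}\label{prop:velocity}
There is a continuous path $(h^\theta)_{0\le\theta\le\pi/2}$ of self-adjoint tuples in $B_{r_1}$ such that $\|h^\theta\|_{r_1}\le2\omega/m$ and
\begin{equation}\label{eq:continuity}
\frac{d}{d\theta}\tau_\theta(g)=\tau_\theta(\p g\# h^\theta)\qquad(g\in B).
\end{equation}
\end{prop}

\begin{proof}
Let $Q_\theta$ be the operator on $\tB_{r_1}$ given by Lemma \ref{lem:Q} for the functional $\psi_\theta$, with $F$ the set of edges of the letters $u_\e$, and with $k=w^\theta$. Let $P\colon\tB_{r_1}\to B_{r_1}$ be the contraction which sets every $u_\e$ equal to $0$. We claim that
\begin{equation}\label{eq:cond}
\psi_\theta\big(((1-Q_\theta)f)\,b\big)=\psi_\theta\big((Pf)\,b\big)\qquad(f\in\tB_{r_1},\ b\in B).
\end{equation}
It suffices to check this for a monomial $f$. If $f\in B$, then $Q_\theta f=0$ and $Pf=f$. Otherwise $f=f_1u_\e f_2$ with $f_1\in B$, and $Pf=0$. Since $bf_1$ contains no letter $u$, we have $\lambda_\e(f_2)bf_1=\lambda_\e(f_2bf_1)$, where now $\lambda_\e=(\psi_\theta\otimes1)\circ\p^u_{\e^{\op}}$. By (\ref{eq:1-Q}) and traciality, the left side of (\ref{eq:cond}) is therefore
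\[
\frac1{\mu(\e)}\,\psi_\theta\Big((\mu(\e)u_\e+w_\e^\theta)f_2bf_1-\lambda_\e(f_2bf_1)\Big),
\]
which is zero by (\ref{eq:rotated}). This proves the claim.

Noting that $Pu_\e=0$ and $Q_\theta u_\e=-w^\theta_\e/\mu(\e)$, define the tuple
\begin{equation}\label{eq:h}
h^\theta_\e=P(1-Q_\theta)^{-1}u_\e=-\frac1{\mu(\e)}\sum_{n\ge0}PQ_\theta^n\,w^\theta_\e .
\end{equation}
Then $\|h^\theta\|_{r_1}\le2\omega/m$. The map $\theta\mapsto Q_\theta f$ is continuous for monomials $f$, and hence for all $f$ because $\|Q_\theta\|\le\frac12$. So the series is a uniformly convergent sum of continuous functions of $\theta$. Taking $f=(1-Q_\theta)^{-1}u_\e$ in (\ref{eq:cond}) gives
\begin{equation}\label{eq:uh}
\psi_\theta(u_\e b)=\tau_\theta(h^\theta_\e b)\qquad(b\in B).
\end{equation}
As $\psi_\theta$ is a Hermitian trace, (\ref{eq:uh}) also holds with $(h^\theta_{\e^{\op}})^*$ in place of $h^\theta_\e$. Replacing $h^\theta_\e$ by the average of the two makes the tuple self-adjoint and preserves its other properties.

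Finally, $\frac{d}{d\theta}\alpha_\theta(z_\e)=\alpha_\theta(u_\e)$, so $\frac d{d\theta}\tau_\theta(g)=\psi_\theta(\p g\# u)$ for $g\in B$. By (\ref{eq:uh}) and traciality, this equals $\tau_\theta(\p g\# h^\theta)$.
\end{proof}

\subsection{Existence of transport}

\begin{thm}\label{thm:transport}
If $W=W^*$ and $\omega$ is small, there is a self-adjoint tuple $y$ which, together with the $p_v$, generates $\cS(\Gamma,\mu)$, and which satisfies $\tau(g(y))=\varphi_W(g)$ for all $g\in B$.
\end{thm}

\begin{proof}
Put $\beta=2\omega/m$, and take $\omega$ so small that
\[
\pi\beta<r_0-R/2\qquad\text{and}\qquad e\pi\beta/2<r_1-r_0 .
\]
The self-adjoint tuples in $\cS(\Gamma,\mu)$ form a real Banach space. On its ball of radius $r_0$, the vector field $y\mapsto h^\theta(y)$ is continuous in $\theta$ and bounded by $\beta$. By (\ref{eq:cauchy}) it is Lipschitz in $y$, with constant $\beta/(r_1-r_0)$. Picard's theorem gives a solution of
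\[
\frac{d}{d\theta}y^\theta=h^\theta(y^\theta),\qquad y^0=x,
\]
on $[0,\pi/2]$, with $\|y^\theta\|\le R/2+\pi\beta/2$. Put $y=y^{\pi/2}$.

Let $A$ be the C*-algebra generated by $y$ and the $p_v$. Since $\|y\|+\pi\beta/2<r_0$, the same equation can be solved inside $A$ backwards from $y$, down to time $0$. By uniqueness, this solution is $y^\theta$. Hence every $x_\e$ lies in $A$, and $A=\cS(\Gamma,\mu)$.

It remains to find the law of $y$. By the product rule, the functionals $g\mapsto\tau(g(y^\theta))$ satisfy (\ref{eq:continuity}). So the difference $\Delta_\theta(g)=\tau_\theta(g)-\tau(g(y^\theta))$ satisfies
\[
|\Delta_\theta(g)|\le3\|g\|_{r_0},\qquad \Delta_\theta(g)=\int_0^\theta\Delta_t(\p g\# h^t)\,dt\qquad(g\in B).
\]
Fix $n\geq 1$ and put $d=(r_1-r_0)/n$. By (\ref{eq:cauchy}), $\|\p g\# h^t\|_r\le(\beta/d)\|g\|_{r+d}$ for $r\le r_1$. Induction on $k$ then gives
\[
|\Delta_\theta(g)|\le\frac{3}{k!}\Big(\frac{\beta\theta}{d}\Big)^k\|g\|_{r_0+kd}\qquad(0\le k\le n),
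\]
first for $g\in B$, and then for $g\in B_{r_0+kd}$ by continuity. Taking $k=n$ and using $n^n\le e^nn!$, we find
\[
|\Delta_\theta(g)|\le3\Big(\frac{e\beta\theta}{r_1-r_0}\Big)^n\|g\|_{r_1}.
\]
Letting $n\to\infty$ shows that $\Delta_\theta=0$. At $\theta=\pi/2$ this reads $\tau(g(y))=\varphi_W(g)$.
\end{proof}

\section{The isomorphism theorem}

For a state $\varphi$ on a C*-algebra $N$, we write $\pi_\varphi$ for the GNS representation and $W^*(N,\varphi)=\pi_\varphi(N)''$.

\begin{thm}\label{thm:iso}
Let $R$ and $S$ be as in Assumptions \ref{ass}. There is $K>0$, depending only on $R$, $S$ and $\min_\e\mu(\e)$, with the following property. Let $N$ be a C*-algebra, $\pi\colon B\to N$ a unital $*$-homomorphism with dense range, and $\varphi$ a bounded linear functional on $N$. Suppose that $\varphi\circ\pi$ is a solution for some $W=W^*\in B_S$ with $\|W\|_S<K$. Then $\varphi$ is a tracial state, and there are trace-preserving isomorphisms
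\[
\pi_\varphi(N)\cong\cS(\Gamma,\mu)\qquad\text{and}\qquad W^*(N,\varphi)\cong\cM(\Gamma,\mu)
\]
which match the vertex projections. In particular, if $\pi_\varphi$ is injective, then $N\cong\cS(\Gamma,\mu)$ and $\varphi$ is faithful.
\end{thm}

\begin{proof}
Choose $K$ so that $\|W\|_S<K$ makes $\omega$ small enough for all the preceding results. By Proposition \ref{prop:unique} and Theorem \ref{thm:transport},
\[
\varphi(\pi(g))=\varphi_W(g)=\tau(g(y))\qquad(g\in B).
\]
As $\pi(B)$ is dense, $\varphi$ is a tracial state. The elements $g(y)$ are dense in $\cS(\Gamma,\mu)$, so $\pi(g)\mapsto g(y)$ induces a unitary from $L^2(N,\varphi)$ onto $L^2(\cS(\Gamma,\mu),\tau)$. This unitary conjugates $\pi_\varphi(\pi(g))$ to $\pi_\tau(g(y))$, and $\pi_\tau$ is injective because $\tau$ is faithful. Taking norm closures and weak closures gives the two isomorphisms.
\end{proof}

\begin{rem}\label{rem:hyp}
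Theorem \ref{thm:iso} is \cite[Theorem 4.2]{HN}, for a larger range of $R$ and $S$. As there, $\varphi$ is not assumed to be positive or tracial. The following hypotheses are not printed in that statement, but are used in its proof.
\begin{enumerate}[(1)]
\item \emph{Continuity and normalization.} Continuity of $\varphi$ is needed to pass from $\pi(B)$ to $N$. Condition (\ref{eq:normal}) consists of hypotheses (ii) and (iii) of the uniqueness result \cite[Proposition 2.5]{HN} invoked in that proof, with the constant in (iii) relaxed to $R$. In the setting of \cite{HN}, where $\|\pi(z_\e)\|<R$, the moment bound is automatic if $\|\varphi\|\le1$. If instead $\|\varphi\|\le C$, the proof of Proposition \ref{prop:unique} goes through with $CR^{|\gamma|}$ in place of $R^{|\gamma|}$, and the theorem holds with $K$ depending also on $C$.

\item \emph{Self-adjointness.} The transport in \cite{HN} is built from a self-adjoint power series, which presupposes a self-adjoint potential. Some such condition is necessary. For one vertex and one edge, let $\sigma$ be the semicircle law and $c\neq 0$ a small real number. The complex measure $(1+ict)\,d\sigma(t)$ on $[-2,2]$ is a solution for $W=ic(z^3/3-2z)$, and it is not a state. One may, however, replace $W=W^*$ by the assumption that $\varphi$ is Hermitian. In that case $\varphi\circ\pi=\varphi_W=\varphi_{W^*}$ by Proposition \ref{prop:trace}, so $\varphi\circ\pi$ is also a solution for $(W+W^*)/2$.

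\item \emph{Injectivity of $\pi_\varphi$.} This is needed to pass from equality of laws to an isomorphism of $N$ itself. Without it, $N=C([-2,2]\cup\{3\})$ with the state $\sigma$ is a counterexample for $W=0$.
\end{enumerate}
\end{rem}

\begin{rem}
Solving the differential equation of Theorem \ref{thm:transport} in $B_{R/2}$, with initial value $z$, shows that $y=x+f(x)$ for a tuple of power series with $\|f\|_{R/2}\le\pi\omega/m$. The transport maps of \cite{GS,HN} are in addition cyclic gradients. We do not claim this for $f$, and the isomorphism theorem does not require it.
\end{rem}

\end{document}
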